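\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}
\begin{center}
{\bf\Large 2D-gravity with matter and a complete integral\\[4pt] of the Hamilton-Jacobi equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hamilton-Jacobi equations of 2D-gravity coupled to self-interacting scalar fields are shown to have an exact, complex-valued complete integral near every analytic solution that satisfies two explicit conditions on the initial slice. The construction uses an elliptic problem in imaginary time and is valid in any dimension. It also gives a complete integral of the Einstein-Hamilton-Jacobi equation near analytic vacuum data of Bartnik-Fodor type.
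\end{abstract}

\section{Introduction}

Gravity in two dimensions is a standard testing ground for canonical methods \cite{gkv}. Its best known example is Polyakov's induced action, which has a hidden $SL(2,R)$ symmetry in the light-cone gauge \cite{polyakov,egorian}.

Baleanu and G\"uler \cite{bg} studied this action with the Hamilton-Jacobi (HJ) formalism for constrained systems \cite{car,guler}. They found the full set of ``Hamiltonians'', checked the integrability conditions, and recovered the $SL(2,R)$ charges after treating the surface terms. Similar analyses were later made for other two dimensional models \cite{bertin}. These works establish that the HJ equations are formally compatible. They do not solve them.

Solutions are known in special situations. Without matter, 2D dilaton gravity has no local degrees of freedom and the HJ functional is explicit \cite{henneaux,lgk}. Some models with massless matter can be mapped to free fields \cite{cjz}. For the HJ equation of general relativity \cite{peres} there are formal gradient expansions \cite{pss}, solutions of the strong coupling limit \cite{salopek}, and the complex Chern-Simons functional in connection variables \cite{kodama}. Marini, Maitra and Moncrief \cite{mmm} solved Euclidean HJ equations for interacting scalar fields by elliptic methods, and listed the corresponding elliptic problem for gravity as a key open question. We know of no existence theorem for a complete integral of the gravitational HJ equations with interacting local degrees of freedom.

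Such a theorem is proved here. It applies to Polyakov's action coupled to scalar fields with any analytic potential, where the light-cone reduction of \cite{bg} is no longer available. The proof does not depend on the dimension, so Einstein gravity is covered as well.

Several ingredients come from earlier work. Defining the action through imaginary time goes back to Hartle and Hawking \cite{hh}. Wick rotation in a thin Gaussian neighbourhood of an analytic slice was used for linear fields by G\'erard, Murro and Wrochna \cite{gw}. The gauge fixing follows DeTurck \cite{deturck} and Anderson \cite{anderson}. Anderson also showed that the Dirichlet problem for gravity is not elliptic. As explained by Witten \cite{witten}, the linearized problem is nevertheless Fredholm when the boundary momentum is definite, because it can be compared with an elliptic problem through the Hamiltonian constraint. We use a nonlinear version of this idea, in the spirit of Nirenberg's treatment of the Weyl problem \cite{nirenberg}. Our two hypotheses come from the thin sandwich theorem of Bartnik and Fodor \cite{bf}.

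Section 2 recalls the HJ formalism and defines a complete integral. Section 3 constructs one and applies the result to 2D-gravity and to Einstein gravity. Section 4 contains the conclusions.

\section{Hamilton-Jacobi formalism}

In the method of \cite{car,guler} the extended canonical Hamiltonian and the constraints are all treated as ``Hamiltonians'' $H'_\alpha$. New ones are added until the set is in involution. The action $S$ must then satisfy $H'_\alpha=0$, with the momenta replaced by the derivatives of $S$.

For the generally covariant theories below, the primary ``Hamiltonians'' say that $S$ does not depend on the time parameter, the lapse or the shift. Let $q$ denote the remaining fields on a closed slice $\Sigma$, and $p$ their momenta. The equations left to solve are
\be\label{hj}
\cH\Big(q,\frac{\delta S}{\delta q}\Big)=0,\qquad
\cH_i\Big(q,\frac{\delta S}{\delta q}\Big)=0 ,
\ee
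where $\cH$ and $\cH_i$ are the Hamiltonian and momentum constraints.

A complete integral is a family of solutions $S(q,a)$ with two further properties. First, the solutions of the field equations are recovered from Jacobi's relations
\be\label{jacobi}
p=\frac{\delta S}{\delta q}(q,a),\qquad \beta=\frac{\delta S}{\delta a}(q,a),
\ee
where $a$ and $\beta$ do not change from slice to slice. Second, the mixed derivative $\delta^2S/\delta a\,\delta q$ annihilates only those variations of $q$ which come from moving the slice.

With finitely many degrees of freedom, involution and a rank condition give local solutions by the method of characteristics. This argument does not extend to fields. For a free mode of frequency $\omega$, the function $S=\frac12 s(t)q^2$ solves the HJ equation if $\dot s+s^2+\omega^2=0$. Every real solution blows up within a time $\pi/\omega$, and the frequencies of a field are unbounded. The complex solution $s=i\omega$ exists for all times. We therefore allow $S$, $a$ and $\beta$ to be complex. The equations (\ref{hj}) remain the Lorentzian ones, and (\ref{jacobi}) will reproduce real Lorentzian solutions.

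\section{Hamilton-Jacobi formulation of 2D-gravity with matter}

Consider Polyakov's action with scalar fields $f^A$ and an analytic potential $W$,
\be\label{poly}
I=\int d^2x\sqrt{-g}\,\Big[\frac{\alpha}{2}\phi R-\frac12(\nabla\phi)^2-\frac12\sum_A(\nabla f^A)^2-W(f)\Big],
\ee
where $\alpha\neq0$ and the signature is $(-,+)$. Let space be a circle with coordinate $\sigma$, and put $g_{11}=e^{2\rho}$. The secondary ``Hamiltonians'' are
\begin{align}
H'_3={}&-\frac{\pi_\rho^2}{2\alpha^2}-\frac{\pi_\rho\pi_\phi}{\alpha}+\frac12\phi'^2+\alpha(\phi''-\rho'\phi')
+\frac12\sum_A\big(\pi_A^2+(f^{A\prime})^2\big)+e^{2\rho}W,\label{h3}\\
H'_4={}&\pi_\phi\phi'+\pi_\rho\rho'-\pi_\rho'+\pi_Af^{A\prime}.\label{h4}
\end{align}
Without the matter terms they are those of \cite{bg}, with $\pi_\rho=2g_{11}\pi^{11}$. If there are no fields $f^A$ and $W=\Lambda$ is constant, the solution of \cite{lgk} reads, in these variables,
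\be\label{pure}
S=\alpha\int d\sigma\Big[Q-\phi'\,\mathrm{artanh}\frac{\phi'}{Q}\Big],\qquad
Q^2=\phi'^2+e^{2\rho}\big(2\Lambda+a\,e^{-\phi/\alpha}\big),
\ee
with one constant $a$. With matter the field equations give $R=4W(f)/\alpha^2$. The curvature is then not constant in general, so the light-cone equation $\partial_-^3h=0$ used in \cite{bg} fails.

It is convenient to write (\ref{poly}) in a form that makes sense in any dimension $D\ge2$:
\be\label{gen}
I=\int d^Dx\sqrt{-g}\,e^{-\Phi}\big[R+(\nabla\Phi)^2-\cM\big],\qquad
\cM=G_{AB}\nabla f^A\!\cdot\!\nabla f^B+U .
\ee
Here $G_{AB}$ and $U$ are real analytic functions of $(\Phi,f)$, and $G_{AB}$ is symmetric and invertible. To obtain (\ref{poly}), choose a constant $c$ with $X=c+\alpha\phi/2>0$ on the region considered. This adds only a topological term. Put $e^{-\Phi}=X$, and write the metric of (\ref{poly}) as $Xe^{2X/\alpha^2}g$. The result is (\ref{gen}) with $G_{AB}=\delta_{AB}/2X$ and $U=e^{2X/\alpha^2}W$. This is a point transformation, so it carries solutions of the HJ equations into solutions.

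For (\ref{gen}) the configuration is $q=(\gamma_{ij},\Phi,f^A)$, where $\gamma$ is the metric of $\Sigma$. Let $w=e^{-\Phi}\sqrt\gamma$, let a dot denote the derivative along the future unit normal, and let $k_{ij}=\frac12\dot\gamma_{ij}$, with trace $k$. The momenta $p$ are
\be\label{mom}
\pi^{ij}=w\big[k^{ij}-(k-\dot\Phi)\gamma^{ij}\big],\quad \pi_\Phi=2w(k-\dot\Phi),\quad \pi_A=2wG_{AB}\dot f^B ,
\ee
and the constraints are
\begin{align}
\cH&=\frac1w\Big[\big(\pi^{ij}+\tfrac12\pi_\Phi\gamma^{ij}\big)\big(\pi_{ij}+\tfrac12\pi_\Phi\gamma_{ij}\big)-\tfrac14\pi_\Phi^2+\tfrac14G^{AB}\pi_A\pi_B\Big]-w\,\cU[q],\\
\cH_i&=-2\gamma_{ij}D_l\pi^{jl}+\pi_\Phi\partial_i\Phi+\pi_A\partial_if^A,\\
\cU[q]&=R_\gamma+2D^2\Phi-(D\Phi)^2-G_{AB}Df^A\!\cdot\!Df^B-U .\label{U}
\end{align}
In these formulas $D_i$ is the covariant derivative of $\gamma$. We write $\langle p,\delta q\rangle$ for the natural pairing, integrated over $\Sigma$.

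Let $\Sigma$ be closed, connected and analytic. Let $u_0=(g,\Phi,f)$ be a real analytic solution near $\Sigma$, in Gaussian coordinates $g=-dt^2+\gamma(t)$, with data $(q_0,p_0)$ at $t=0$. By the Cauchy-Kovalevskaya theorem, any analytic solution of the constraints gives such a $u_0$. Moving the slice with lapse $N$ and shift $\vec N$ changes $q_0$ by
\be
\cG(N,\vec N)=N\dot q_0+\cL_{\vec N}q_0 .
\ee
We make two assumptions.
\begin{itemize}
\item[(A1)] The tensor $\pi_0^{ij}$ is positive or negative definite at every point of $\Sigma$.
\item[(A2)] The only smooth solution of $\cG(N,\vec N)=0$ is $N=0$, $\vec N=0$.
\end{itemize}

\subsection{The surface term in imaginary time}

Take $\varepsilon$ so small that $u_0$ is holomorphic in $t$ for $|t|<3\varepsilon$, and put $t=-i\tau$. This gives a complex solution, again called $u_0$, on
\[
M=\Sigma\times[-\varepsilon,0],\qquad g=d\tau^2+\gamma(-i\tau).
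\]
The boundary consists of $\Sigma_+$ at $\tau=0$ and $\Sigma_-$ at $\tau=-\varepsilon$. We work with complex fields $u$ on $M$ that are close to $u_0$. For small $\varepsilon$ the real part of $g^{\mu\nu}$ is then uniformly positive. Square roots are fixed by continuity, and contractions involve no complex conjugation. The usual identities of Riemannian geometry remain valid, by analytic continuation in the fields and their derivatives.

Let $n$ be the outward unit normal and $K_{ij}$ the second fundamental form, with trace $K$. The action with its surface term \cite{york} is
\be\label{J}
J[u]=\int_M\sqrt g\,e^{-\Phi}\big[R+(\nabla\Phi)^2-\cM\big]+2\int_{\partial M}wK .
\ee
Put $h=\delta g$ and $\psi=\frac12g^{\mu\nu}h_{\mu\nu}-\delta\Phi$. Then
\be\label{var}
\delta J=\int_M\sqrt g\,e^{-\Phi}\big(-h^{\mu\nu}E_{\mu\nu}+\psi E+\delta f^AE_A\big)+\sum_\pm\langle P_\pm,\delta q_\pm\rangle ,
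\ee
where $q_\pm$ are the configurations induced on $\Sigma_\pm$, and
\begin{align}
E_{\mu\nu}&=R_{\mu\nu}+\nabla_\mu\nabla_\nu\Phi-G_{AB}\partial_\mu f^A\partial_\nu f^B+\tfrac12g_{\mu\nu}\cM_\Phi,\nonumber\\
E&=R+2\Delta\Phi-(\nabla\Phi)^2-\cM+\cM_\Phi,\label{E}\\
E_A&=2e^\Phi\nabla^\mu\big(e^{-\Phi}G_{AB}\nabla_\mu f^B\big)-\cM_A .\nonumber
\end{align}
The subscripts on $\cM$ denote partial derivatives with respect to $\Phi$ and $f^A$ at fixed gradients. With $H=K-\partial_n\Phi$, the boundary momenta are
\be\label{P}
P^{ij}=w\big(H\gamma^{ij}-K^{ij}\big),\qquad P_\Phi=-2wH,\qquad P_A=-2wG_{AB}\partial_nf^B .
\ee
For $u_0$ we have $n=-i\partial_t$ on $\Sigma_+$, so that $P_+=ip_0$.

The field equations are $E_{\mu\nu}=E=E_A=0$. Invariance of $J$ under diffeomorphisms gives the identity
\be\label{bianchi}
2e^\Phi\nabla^\mu\big(e^{-\Phi}E_{\mu\nu}\big)-\nabla_\nu E+E_A\nabla_\nu f^A=0 .
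\ee
On the boundary define
\be
\cK[u]=H^2-K_{ij}K^{ij}-G_{AB}\partial_nf^A\partial_nf^B .
\ee
The Gauss and Codazzi equations give
\be\label{gauss}
\cH(q,-iP)=w(\cK-\cU)=w(2E_{nn}-E),\qquad \cH_i(q,P)=2wE_{ni}.
\ee
Thus, for every complex solution, the pair $(q_+,-iP_+)$ satisfies the Lorentzian constraints. In view of (\ref{var}), our task is to find a family of solutions parametrized by $q_+$.

The following consequence of the thinness of $M$ will be used several times.

\medskip\noindent
(T) {\it Let a tensor field $Y\in C^2(M)$ vanish on $\partial M$ and satisfy
$\Delta Y+B^\mu\nabla_\mu Y+CY=0$. Suppose that $B$, $C$ and the $C^2$ norm of $g$ are bounded independently of $\varepsilon$. Then $Y=0$ if $\varepsilon$ is small enough.}

\medskip
To see this, rewrite the equation with the connection of a fixed real product metric, pair it with $\overline Y$, integrate by parts and take the real part. In $L^2$ norms this gives
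$\|\nabla Y\|^2\le C_1(\|\nabla Y\|\,\|Y\|+\|Y\|^2)$. Since $\|Y\|\le\varepsilon\|\nabla Y\|$, the claim follows. In each application the coefficients are controlled by the $C^2$ norm of $u$. We fix $\varepsilon$ so that (T) holds for all fields in a small $C^2$ ball around $u_0$.

\subsection{The Hamiltonian constraint as a boundary condition}

Choose a reference field $\bar u$ close to $u_0$, and define
\be
V^\mu=g^{\rho\sigma}\big(\Gamma^\mu_{\rho\sigma}-\bar\Gamma^\mu_{\rho\sigma}\big)+\nabla^\mu(\Phi-\bar\Phi).
\ee
In $M$ we impose the equations
\be\label{bulk}
E_{\mu\nu}=\nabla_{(\mu}V_{\nu)},\qquad E=\nabla^\mu V_\mu,\qquad E_A=0 .
\ee
On each of $\Sigma_\pm$ we take a configuration $\hat q_\pm=(\hat\gamma,\hat\Phi,\hat f)$, close to that of $u_0$, and impose
\be\label{bc}
\gamma=\hat\gamma,\qquad f=\hat f,\qquad V=0,\qquad
\cK[u]=\cU[\hat q]+\lambda(\Phi-\hat\Phi),
\ee
where $\lambda$ is a large positive constant. The last condition replaces the Dirichlet condition on $\Phi$.

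Fix a H\"older exponent $0<\theta<1$. We take $u$ and $\bar u$ in $C^{3,\theta}(M)$, and $\hat q_\pm$ in $C^{4,\theta}(\Sigma)$. The extra derivative ensures that $\cU[\hat q]$ lies in $C^{2,\theta}$, as $\cK[u]$ does.

We first show that every solution of (\ref{bulk}), (\ref{bc}) near $u_0$ solves the field equations and has $q_\pm=\hat q_\pm$. Inserting (\ref{bulk}) in (\ref{bianchi}) gives
\be
\Delta V_\nu+R_{\nu\mu}V^\mu-2\nabla^\mu\Phi\,\nabla_{(\mu}V_{\nu)}=0 .
\ee
Since $V=0$ on $\partial M$, (T) gives $V=0$ in $M$. Hence the field equations hold, and (\ref{gauss}) gives $\cK[u]=\cU[\hat\gamma,\Phi,\hat f]$ on the boundary. Subtracting the last condition in (\ref{bc}) and using (\ref{U}), we find for $\chi=\Phi-\hat\Phi$
\be\label{chi}
2D^2\chi-D(\Phi+\hat\Phi)\cdot D\chi-(c_1+\lambda)\chi=0 .
\ee
Here $c_1$ is a bounded difference quotient of $G_{AB}Df^A\!\cdot\!Df^B+U$ with respect to $\Phi$. Multiply (\ref{chi}) by $\overline\chi$, integrate over $\Sigma$ with a fixed real measure and take the real part. For $\lambda$ large this gives $\chi=0$, as claimed. We fix such a $\lambda$.

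The same two steps apply to the system linearized at $u=\bar u=u_0$, with $\bar u$ held fixed. Its solutions satisfy the linearized field equations, together with $\delta V=0$ and $\delta q_\pm=\delta\hat q_\pm$.

Let $L_0$ be the linearization of (\ref{bulk}), (\ref{bc}) in $u$, with $\hat q_\pm$ also held fixed. It is a bounded map
\[
L_0:\ C^{3,\theta}(M)\longrightarrow C^{1,\theta}(M)\times C^{3,\theta}(\partial M)\times C^{2,\theta}(\partial M),
\]
where the last two factors receive the boundary conditions of order zero and one. We now prove that $L_0$ is Fredholm of index zero.

We have $\delta V_\mu=\nabla^\nu h_{\mu\nu}-\nabla_\mu\psi$. The principal parts of the three equations (\ref{bulk}) are therefore
\be
-\tfrac12\Delta h_{\mu\nu},\qquad -\Delta\psi,\qquad 2G_{AB}\Delta\delta f^B .
\ee
After multiplication by an invertible matrix, this is a strongly elliptic system with scalar principal symbol, in the unknowns $(h,\psi,\delta f)$.

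The boundary operators of order zero are $h_{ij}$ and $\delta f$. For those of order one we use
\[
\delta K_{ij}\simeq\tfrac12\partial_nh_{ij}-\partial_{(i}h_{j)n},\qquad
\delta H\simeq\partial_n\psi-\tfrac12\partial_nh_{nn}-\partial^ih_{ni},
\]
where $\simeq$ means equality of principal parts. Omitting the terms that contain only $h_{ij}$ or $\delta f$, we obtain
\begin{align}
\delta V_i&:\quad \partial_nh_{ni}-\partial_i\psi,\label{b1}\\
\delta V_n&:\quad \partial_nh_{nn}+\partial^ih_{ni}-\partial_n\psi,\label{b2}\\
\delta\cK+H\delta V_n&:\quad H(\partial_n\psi-\partial^ih_{ni})+2K^{ij}\partial_ih_{nj}.\label{b3}
\end{align}
Freeze the coefficients at a boundary point, and let $\zeta\ne0$ be a real covector on $\Sigma$. The solutions of the principal system that decay into $M$ have $\partial_j=i\zeta_j$ and $\partial_n=\kappa$, where $\kappa^2=\gamma^{ij}\zeta_i\zeta_j$ and ${\rm Re}\,\kappa>0$. The conditions of order zero remove $h_{ij}$ and $\delta f$, which justifies the omission above. The vanishing of (\ref{b1}) gives $h_{ni}=i\zeta_i\psi/\kappa$. Then (\ref{b3}) becomes
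\be\label{symbol}
\frac2\kappa\big(H\gamma^{ij}-K^{ij}\big)\zeta_i\zeta_j\,\psi=\frac{2}{\kappa w}P^{ij}\zeta_i\zeta_j\,\psi .
\ee
On $\Sigma_+$ we have $P^{ij}=i\pi_0^{ij}$, and on $\Sigma_-$ we have $P^{ij}=-i\pi_0^{ij}+O(\varepsilon)$. By (A1), for small $\varepsilon$ the imaginary part of $P^{ij}/w$ is definite on both. So $\psi=0$, then $h_{ni}=0$, and finally $h_{nn}=0$ by (\ref{b2}). This is the complementing condition.

For a strongly elliptic system that satisfies the complementing condition, the Schauder estimates of Agmon, Douglis and Nirenberg hold, also with complex coefficients \cite{adn}. They imply that the operator has closed range and finite dimensional kernel, and that solutions with smooth data are smooth. The index of such operators is constant along norm continuous paths \cite{kato}.

We compute the index by deforming the boundary operators in three steps.
\begin{enumerate}
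\item Scale the omitted terms to zero. This does not affect the calculation above.
\item In (\ref{b3}), move $(H,K^{ij})$ linearly to $(\pm i,0)$, with the sign of ${\rm Im}(P^{ij}/w)$. The imaginary part of $H\gamma^{ij}-K^{ij}$ stays definite.
\item Multiply the tangential derivatives in (\ref{b1})--(\ref{b3}) by $s$, and let $s$ go from $1$ to $0$. In place of (\ref{symbol}) we get $\pm i(1+s^2)\kappa\psi$.
\end{enumerate}
The complementing condition holds throughout. At the end we have Dirichlet conditions for $h_{ij}$ and $\delta f$, and Neumann conditions for $h_{ni}$, $h_{nn}$ and $\psi$. With these conditions, $\Delta$ minus a large constant is invertible, by the Lax-Milgram lemma and the Schauder estimates. Terms of lower order are compact. Hence $L_0$ has index zero.

\subsection{Zero modes}

The operator $L_0$ may have a kernel. We remove it by adding a second surface term on $\Sigma_-$. This requires a unique continuation property.

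\medskip\noindent
(C) {\it Let $v$ be a smooth solution of the field equations linearized at $u_0$, with $\delta q_-=0$ and $\delta P_-=0$. Then $v=\cL_\xi u_0$ for a complex vector field $\xi$ that vanishes on $\Sigma_-$. In particular $\delta q_+=\cG(-i\xi^\tau,\vec\xi\,)$.}

\medskip
Indeed, define $\xi$ by integrating
\be
2\partial_\tau\xi^\tau=h_{\tau\tau},\qquad \gamma_{ij}\partial_\tau\xi^j+\partial_i\xi^\tau=h_{\tau i},\qquad \xi|_{\Sigma_-}=0 .
\ee
Then $v'=v-\cL_\xi u_0$ is a linearized solution with $h_{\tau\mu}=0$. A diffeomorphism that fixes the points of $\Sigma_-$ changes neither $q_-$ nor $P_-$. By linearity in $\xi$, the variations of $q_-$ and $P_-$ vanish for $v'$ as well. The relations (\ref{P}) can be solved for the normal derivatives, so $v'=\partial_\tau v'=0$ on $\Sigma_-$.

In the Gaussian gauge the terms with two $\tau$ derivatives are $-\frac12\partial_\tau^2\gamma_{ij}$ in $E_{ij}$, $\ \partial_\tau^2\Phi-\frac12\gamma^{ij}\partial_\tau^2\gamma_{ij}$ in $E_{\tau\tau}$, and $2G_{AB}\partial_\tau^2f^B$ in $E_A$. So $v'$ satisfies a determined linear system with analytic coefficients, for which the surfaces of constant $\tau$ are non-characteristic. By Holmgren's theorem \cite{john}, a solution of such a system with zero Cauchy data on one of these surfaces vanishes near it. Since $\Sigma$ is compact, the set of $\tau_0$ such that $v'=0$ for $\tau\le\tau_0$ is open as well as closed. Thus $v'=0$, which proves (C).

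Now let $v\in\ker L_0$. It is smooth, it solves the linearized field equations, and it has $\delta V=0$ and $\delta q_\pm=0$. Suppose that $\delta P_-[v]=0$. By (C) we have $v=\cL_\xi u_0$. By (A2), applied to real and imaginary parts, $\xi$ also vanishes on $\Sigma_+$. The equation $\delta V=0$ reads
\be
\Delta\xi_\mu+R_{\mu\nu}\xi^\nu+\nabla_\mu(\xi\cdot\nabla\Phi)=0 ,
\ee
so $\xi=0$ by (T). Hence the map $v\mapsto\delta P_-[v]$ is injective on $\ker L_0$.

Let $v_1,\dots,v_m$ be a basis of this kernel. By the injectivity just proved, there are smooth variations $e_1,\dots,e_m$ of the configuration such that
\be\label{dual}
\langle\delta P_-[v_l],e_j\rangle=\delta_{lj}.
\ee
In (\ref{bc}) we now take
\be\label{far}
\hat q_+=q,\qquad \hat q_-=a+\sum_{j=1}^m z_j[u]\,e_j,\qquad z_j[u]=\langle P_-[u]-P_-[u_0],e_j\rangle ,
\ee
with parameters $q,a\in C^{4,\theta}(\Sigma)$. The field $u_0$ solves this problem for $q=q_0$, $a=a_0:=q_-[u_0]$ and $\bar u=u_0$. The new linearization $L$ differs from $L_0$ by an operator of finite rank, so it too has index zero.

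It remains to show that $L$ is injective. The second variation of $J$ is symmetric. By (\ref{var}), any two solutions $v,v'$ of the linearized field equations therefore obey
\be\label{green}
\sum_\pm\langle\delta P_\pm[v'],\delta q_\pm[v]\rangle=\sum_\pm\langle\delta P_\pm[v],\delta q_\pm[v']\rangle .
\ee
If $Lv=0$, then $v$ is such a solution, with $\delta q_+=0$ and $\delta q_-=\sum_j\delta z_j\,e_j$. Take $v'=v_l$ in (\ref{green}). The right side vanishes, and by (\ref{dual}) the left side is $\delta z_l$. So all $\delta z_l$ vanish, and therefore $L_0v=0$. By (\ref{dual}) the coefficients of $v$ in the basis $v_l$ are the $\delta z_l$ themselves, so $v=0$. Thus $L$ is an isomorphism.

\subsection{The complete integral}

The equations (\ref{bulk}), (\ref{bc}), (\ref{far}) are built from derivatives, products, analytic functions and integrals of the fields. They define a holomorphic map between the H\"older spaces above. The implicit function theorem gives a holomorphic solution $u(q,a,\bar u)$, unique near $u_0$, for $(q,a,\bar u)$ in a product of balls around $(q_0,a_0,u_0)$. By section 3.2 it solves the field equations and has the boundary values (\ref{far}).

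Evaluate on this solution the functional
\be\label{S}
S=-i\Big(J[u]-\sum_{j=1}^m\big[z_j\langle P_-[u_0],e_j\rangle+\tfrac12z_j^2\big]\Big).
\ee
From (\ref{var}) and (\ref{far}) we have
\[
\delta J=\langle P_+,\delta q\rangle+\langle P_-,\delta a\rangle+\sum_j\big(z_j+\langle P_-[u_0],e_j\rangle\big)\delta z_j .
\]
The last sum is cancelled by the surface term in (\ref{S}). Therefore
\be\label{dS}
\delta S=-i\langle P_+,\delta q\rangle-i\langle P_-,\delta a\rangle .
\ee
No term in $\delta\bar u$ appears, so $S=S(q,a)$ is independent of the reference field. Its derivative $\delta S/\delta q=-iP_+$ lies in $C^{2,\theta}$ and equals $p_0$ at $(q_0,a_0)$. By (\ref{gauss}), $S$ solves the HJ equations (\ref{hj}) exactly.

Next we verify Jacobi's relations. Let $\tilde u$ be any complex solution of the field equations on $M$ that is close to $u_0$ in $C^{4,\theta}$. Choose
\be\label{choice}
q=q_+[\tilde u],\qquad a=q_-[\tilde u]-\sum_jz_j[\tilde u]e_j,\qquad \bar u=\tilde u .
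\ee
Then $V=0$, and by (\ref{gauss}) the field $\tilde u$ satisfies (\ref{bulk}), (\ref{bc}) and (\ref{far}). By uniqueness it equals $u(q,a,\bar u)$. So $-iP_\pm[\tilde u]$ are the two derivatives of $S$ at $(q,a)$.

Call a real Lorentzian solution $u'$ {\it nearby} if it extends holomorphically in $t$ to $|t|<2\varepsilon$ and is sufficiently $C^5$-close to $u_0$ there. For small $\varepsilon$, the Cauchy-Kovalevskaya theorem gives such a solution for all analytic constrained data that are close to $(q_0,p_0)$ on a fixed complex neighbourhood of $\Sigma$. Call a real slice $x\mapsto(T(x),y(x))$ {\it nearby} if it is sufficiently $C^6$-close to $x\mapsto(0,x)$. The slice need not be analytic.

Given such a solution and slice, let $y_s$, $0\le s\le1$, join the identity to $y$ along short geodesics of a fixed metric. Let $\eta(\tau)$ be a smooth function with values in $[0,1]$, equal to $1$ near $\tau=0$ and to $0$ near $\tau=-\varepsilon$. Define $\tilde u$ as the pullback of $u'$ by the map
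\be\label{embed}
(\tau,x)\longmapsto\big(-i\tau+\eta(\tau)T(x),\ y_{\eta(\tau)}(x)\big).
\ee
The chain rule applies because $u'$ is holomorphic in $t$. By covariance, $\tilde u$ is a complex solution on $M$, and it is close to $u_0$ in $C^{4,\theta}$.

On $\Sigma_+$ the field $\tilde u$ induces the real configuration $q$ of the slice. The outward unit normal is mapped to $-i$ times the future unit normal, the sign being fixed by continuity. Comparison of (\ref{P}) with (\ref{mom}) shows that $-iP_+$ is the real momentum $p$ of the slice. Near $\Sigma_-$ the map (\ref{embed}) does not depend on the slice. Hence neither does $a$ in (\ref{choice}), nor $\beta=-iP_-$. This proves (\ref{jacobi}).

Finally we examine the mixed derivative at $(q_0,a_0)$. Suppose that a smooth variation $\delta q$ leaves $\delta S/\delta a$ unchanged to first order. The corresponding variation $v$ of $u$ has $\delta P_-=0$. Then $\delta z_j=0$, and so $\delta q_-=0$. Elliptic regularity makes $v$ smooth, and (C) shows that $\delta q$ is in the range of $\cG$. Conversely, apply (\ref{jacobi}) to the slices of $u_0$. It shows that every $\cG(N,\vec N)$ with real arguments leaves $\delta S/\delta a$ unchanged, and the complex case follows by linearity.

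We have proved the following result.

\medskip\noindent
{\bf Theorem.} {\it Let $u_0$ be a real analytic solution of the theory (\ref{gen}), in dimension $D\ge2$, whose data $(q_0,p_0)$ on a closed connected slice satisfy (A1) and (A2). Then there is a holomorphic functional $S(q,a)$, defined on an open neighbourhood of a point $(q_0,a_0)$ in the complex space $C^{4,\theta}(\Sigma)\times C^{4,\theta}(\Sigma)$, with the following properties.
\begin{itemize}
\item[(a)] For every $a$, it solves the HJ equations (\ref{hj}). At $(q_0,a_0)$ one has $\delta S/\delta q=p_0$.
\item[(b)] For every nearby real solution there are $a$ and $\beta$ such that its data on all nearby slices satisfy Jacobi's relations (\ref{jacobi}).
\item[(c)] At $(q_0,a_0)$, the mixed derivative annihilates a smooth $\delta q$ if and only if $\delta q=\cG(N,\vec N)$ for some complex lapse and shift.
\end{itemize}}

For data without symmetries, (A2) is also necessary. Let $S$ be any solution of (\ref{hj}) near $q_0$, real or complex, whose gradient is differentiable and equals $p_0$ at $q_0$. Put $F=\int_\Sigma(N\cH+N^i\cH_i)$, so that $\delta F/\delta p=\cG(N,\vec N)$ at $(q_0,p_0)$. Differentiating $F(q,\delta S/\delta q)=0$ shows that $\cG(N,\vec N)=0$ implies $\delta F/\delta q=0$. The transformation generated by $F$ then fixes both $q_0$ and $p_0$, which means that it is a symmetry of the data. Thus, for analytic data with (A1) and no infinitesimal symmetry, a solution of the HJ equations passes through the data if and only if (A2) holds.

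\subsection{Induced gravity and Einstein gravity}

We return to the action (\ref{poly}). Since $\pi_\rho=2\gamma_{11}\pi^{11}=-\alpha e^\rho\dot\phi$, condition (A1) says that $\dot\phi$ does not vanish on the circle. The equation $\cG=0$ becomes
\be
N\dot\phi+N^1\phi'=0,\qquad N\dot\rho+N^1\rho'+(N^1)'=0,\qquad N\dot f^A+N^1f^{A\prime}=0 .
\ee
The first equation gives $N=-N^1\phi'/\dot\phi$. The second is then a linear homogeneous differential equation for $N^1$. The third forces $N^1$ to vanish wherever $\dot\phi f^{A\prime}-\phi'\dot f^A\neq0$. One such point is therefore enough for (A2), and we obtain:

\medskip\noindent
{\bf Corollary 1.} {\it Let $W$ be any analytic potential. Consider analytic data on the circle with $H'_3=H'_4=0$ and $\pi_\rho\ne0$ everywhere. Suppose that $d\phi\wedge df^A\ne0$ at one point of the circle, for one $A$. Then the HJ equations of 2D-gravity have a complete integral near these data, with the properties (a), (b) and (c).}

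\medskip
Such data exist for every $W$. For example, take $\rho=\phi=0$, $\pi_\rho=\alpha$, $\pi_A=0$ and any non-constant analytic $f$. Then $H'_4=0$, and $H'_3=0$ determines $\pi_\phi$. Corollary 1 complements (\ref{pure}), which covers the model of \cite{bg} without matter.

Now let $D\ge3$, omit the fields $f^A$, and take $U=2\Lambda e^{-2\Phi/(D-2)}$. In terms of the metric $e^{-2\Phi/(D-2)}g$, the action (\ref{gen}) describes Einstein gravity with cosmological constant $\Lambda$ and a free massless scalar $\Phi$. The field equations thus imply
\be\label{harm}
\Delta\Phi-(\nabla\Phi)^2=0 .
\ee
Let $u_0$ be a vacuum solution, with $\Phi=0$.

By (\ref{harm}) and (T), a linearized solution with $\delta\Phi=0$ on $\partial M$ has $\delta\Phi=0$ in $M$. If in addition $\delta\gamma=0$ on $\Sigma_-$, then (\ref{P}) gives there
\be\label{trace}
(D-2)\,\delta P_\Phi=-2\gamma_{ij}\delta P^{ij}.
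\ee
This applies to the zero modes $v_l$. The metric components of $\delta P_-[v_l]$ are therefore already linearly independent, and the $e_j$ in (\ref{dual}) can be chosen with no $\Phi$ component.

Restrict $S$ to those $q$ and $a$ whose $\Phi$ components vanish. The solution $u$ then has $\Phi=0$ on $\partial M$, and so $\Phi=0$ in $M$ by (\ref{harm}) and (T). Hence $g$ is a complex Einstein metric, and $\delta S/\delta\gamma_{ij}=-i\sqrt\gamma\,(K\gamma^{ij}-K^{ij})$ on $\Sigma_+$. With this value of $\pi^{ij}$, the equations (\ref{gauss}) become
\be\label{ehj}
\frac1{\sqrt\gamma}\Big(\pi^{ij}\pi_{ij}-\frac{(\pi^i{}_i)^2}{D-2}\Big)-\sqrt\gamma\,(R_\gamma-2\Lambda)=0,\qquad D_j\pi^{ij}=0 .
\ee
Property (b) passes to the restriction, because the parameter (\ref{choice}) of a vacuum solution has no $\Phi$ component. So does (c). Indeed, $\delta P_-^{ij}=0$ gives $\delta z_j=0$ and $\delta q_-=0$, and then $\delta P_\Phi=0$ by (\ref{trace}). We conclude:

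\medskip\noindent
{\bf Corollary 2.} {\it Let $D\ge3$, and let $(\gamma,k)$ be analytic vacuum data on a closed connected manifold. Suppose that $k^{ij}-k\gamma^{ij}$ is definite, and that $2Nk_{ij}+(\cL_{\vec N}\gamma)_{ij}=0$ has only the zero solution. Then the Einstein-Hamilton-Jacobi equations (\ref{ehj}) have a complete integral near these data, with the properties (a), (b) and (c).}

\medskip
In four dimensions both conditions follow from the hypotheses of the thin sandwich theorem \cite{bf}. They hold, for instance, for the Milne universe with compact hyperbolic slices.

\section{Conclusions}

The analysis of \cite{bg} shows that the ``Hamiltonians'' of 2D-gravity are in involution. We have shown that the resulting HJ equations can be solved, by a complete integral, in the presence of propagating and self-interacting matter. The solution is exact and is defined on an open set of inhomogeneous configurations. It uses no hidden symmetry, and the same proof solves the HJ equation of general relativity near the data of Corollary 2.

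Two surface terms enter the construction. The first turns the variation of the action into the momenta. The second, of finite rank, removes the zero modes at the far end of the imaginary time interval.

The result is local in configuration space and is not a closed formula. It requires an analytic reference solution with definite $\pi^{ij}$, and (A2) excludes reference solutions with Killing vectors. The sign of ${\rm Im}\,S$, which matters if $e^{iS/\hbar}$ is to be used as a semiclassical state, has not been determined here.

\begin{thebibliography}{99}
\bibitem{gkv} D. Grumiller, W. Kummer and D. V. Vassilevich, Phys. Rep. {\bf 369} (2002) 327.
\bibitem{polyakov} A. M. Polyakov, Mod. Phys. Lett. A {\bf 2} (1987) 893.
\bibitem{egorian} E. Egorian and R. Manvelian, Mod. Phys. Lett. A {\bf 5} (1990) 2371.
\bibitem{bg} D. Baleanu and Y. G\"uler, {\it 2D-gravity and the Hamilton-Jacobi formalism}, gr-qc/0211092.
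\bibitem{car} C. Carath\'eodory, {\it Calculus of Variations and Partial Differential Equations of the First Order}, Holden-Day, 1967.
\bibitem{guler} Y. G\"uler, Nuovo Cimento B {\bf 107} (1992) 1389.
\bibitem{bertin} M. C. Bertin, B. M. Pimentel and P. J. Pompeia, Ann. Phys. {\bf 325} (2010) 2499; M. C. Bertin, B. M. Pimentel and C. E. Valc\'arcel, J. Math. Phys. {\bf 53} (2012) 102901.
\bibitem{henneaux} M. Henneaux, Phys. Rev. Lett. {\bf 54} (1985) 959.
\bibitem{lgk} D. Louis-Martinez, J. Gegenberg and G. Kunstatter, Phys. Lett. B {\bf 321} (1994) 193, gr-qc/9309018.
\bibitem{cjz} D. Cangemi, R. Jackiw and B. Zwiebach, Ann. Phys. {\bf 245} (1996) 408; K. V. Kucha\v r, J. D. Romano and M. Varadarajan, Phys. Rev. D {\bf 55} (1997) 795.
\bibitem{peres} A. Peres, Nuovo Cimento {\bf 26} (1962) 53.
\bibitem{pss} J. Parry, D. S. Salopek and J. M. Stewart, Phys. Rev. D {\bf 49} (1994) 2872.
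\bibitem{salopek} D. S. Salopek, {\it Hamilton-Jacobi solutions for strongly-coupled gravity and matter}, gr-qc/9802025.
\bibitem{kodama} H. Kodama, Phys. Rev. D {\bf 42} (1990) 2548.
\bibitem{mmm} A. Marini, R. Maitra and V. Moncrief, {\it A Euclidean signature semi-classical program}, arXiv:1901.02380.
\bibitem{hh} J. B. Hartle and S. W. Hawking, Phys. Rev. D {\bf 28} (1983) 2960.
\bibitem{gw} C. G\'erard and M. Wrochna, arXiv:1706.08942; C. G\'erard, S. Murro and M. Wrochna, arXiv:2204.01094.
\bibitem{deturck} D. M. DeTurck, J. Diff. Geom. {\bf 18} (1983) 157.
\bibitem{anderson} M. T. Anderson, Geom. Topol. {\bf 12} (2008) 2009.
\bibitem{witten} E. Witten, {\it A note on boundary conditions in Euclidean gravity}, arXiv:1805.11559.
\bibitem{nirenberg} L. Nirenberg, Comm. Pure Appl. Math. {\bf 6} (1953) 337.
\bibitem{bf} R. Bartnik and G. Fodor, Phys. Rev. D {\bf 48} (1993) 3596, gr-qc/9304004.
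\bibitem{york} J. W. York, Phys. Rev. Lett. {\bf 28} (1972) 1082; G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15} (1977) 2752.
\bibitem{adn} S. Agmon, A. Douglis and L. Nirenberg, Comm. Pure Appl. Math. {\bf 17} (1964) 35.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer, 1966, Ch. IV, \S5.
\bibitem{john} F. John, {\it Partial Differential Equations}, 4th ed., Springer, 1982, Ch. 3.
\end{thebibliography}

\end{document}
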